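# Complexity of matching priors on compact spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prior is matching at level $1-\alpha$ if its $1-\alpha$ credible regions are also $1-\alpha$ confidence sets. Such priors are known to exist on compact parameter spaces, and it has been open whether they can be computed efficiently. We prove a dichotomy for continuous ways of turning a posterior into a credible region. Either one point mass is a matching prior in every positive model, or finding an approximately matching prior is PPAD-hard, that is, as hard as finding a Nash equilibrium. For Hölder continuous regions this holds unconditionally, at inverse-polynomial accuracy. Given the recently announced PCP theorem for PPAD, it holds for all continuous regions at constant accuracy. We prove corresponding results for highest-posterior density regions and for models with nuisance parameters. For credible balls, the PCP theorem yields the largest possible gap: a prior with 95% coverage exists, yet it is PPAD-hard to find one with 1% coverage. Finally, we give two relaxations that can be solved in polynomial time.

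## 1. Introduction

A set estimate may carry a Bayesian guarantee, that it holds a stated share of the posterior, or a frequentist one, that it covers the true parameter with a stated probability. A matching prior provides both at once. Such priors are studied as default priors, and as a source of confidence sets that remain believable once the data are seen.

Earlier work falls into three strands. The first finds exact matching priors in models with special structure (Lindley, 1958; Fraser, 2011). The second asks for matching only to a given order in the sample size (Welch and Peers, 1963; Datta and Mukerjee, 2004). The third, which is closest to this paper, proves existence by fixed-point arguments. Müller and Norets (2016) treat finite parameter spaces. Duanmu, Roy and Smith (2020) treat compact ones, for families of credible regions that vary continuously with the prior.

These existence theorems come with a heuristic iteration but no convergence guarantee. Duanmu et al. (Sections 8 and 9) single out the search for an efficient, provably accurate algorithm as a key unsolved problem. They also ask for general families of credible regions whose matching priors can be computed. We know of no later progress on either question.

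We answer both questions in the worst case. Among continuous families determined by the posterior, only degenerate ones are tractable (Theorem 1). Hardness extends to the usual discontinuous regions (Theorems 2 and 3). For credible balls, no positive coverage can be guaranteed efficiently (Theorem 4). On the other hand, a single prior with both guarantees can be computed if we accept conservative regions of controlled size (Theorem 5).

The reductions start from the Pure-Circuit problem of Deligkas et al. (2024). The nearest analogues we know are the hardness of non-monotone markets (Chen et al., 2017) and of calibrated forecasting (Hazan and Kakade, 2012). Neither concerns priors or coverage. Theorem 4, and the constant-accuracy parts of Theorems 1–3, use the PCP theorem for PPAD. Its proof is a recent preprint, so we display it as a hypothesis wherever it is needed.

## 2. Methodological questions

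Two practical questions guide the paper. *(i) Can a good choice of credible regions make matching priors easy to find? (ii) If not, what should be given up?*

A suitable choice of regions does secure existence, and so one might hope that it also secures tractability. It does not. Continuous regions that are at all informative, and whose credibility is exactly $1-\alpha$ at every observation, can be made to simulate a hard fixed-point problem.

There are two ways out. One may draw the prior at random from a computed list. Alternatively, one may let credibility exceed its nominal value. The second option needs care: by Theorem 4, it does not help if the regions stay close to balls around the posterior mean.

## 3. Confidence sets and credible regions

### 3.1. Models and preliminaries

Throughout, $\alpha\in(0,1/2)$ is a fixed rational, the sample space $X$ is finite, and $q(\theta,x)$ is the probability of $x$ under $\theta$. We write $\mu_x$ for the posterior given $x$, $\delta_a$ for a point mass, and $W$ for the Wasserstein distance $W_1$.

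A *tabulated model* has $\Theta=[-1,1]^d$, with $d$ fixed. It is given by a table of strictly positive rational probabilities on a regular grid $G$, extended by multilinear interpolation:
$$q(\theta,x)=\sum_{\theta'\in G}\chi_{\theta'}(\theta)\,q(\theta',x).$$
Here $q$ is Lipschitz and $\log q$ is bounded, so these models satisfy the regularity assumption of Duanmu et al. (their Assumption 2).

A *finite model* has finite $\Theta$ and is given by its matrix of rational probabilities. If some entries vanish, priors must have full support. In both cases, algorithms return finitely supported priors with rational description.

### 3.2. Families of credible regions and matching priors

Regions may be randomized. Let $\varphi_x(\theta)$ be the probability that the region reported at $x$ omits $\theta$. *Exact credibility* means that $\int\varphi_x\,d\mu_x=\alpha$ for every $x$. The coverage deficit at $\theta$ is
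$$z_\theta(\pi)=\sum_x q(\theta,x)\{\varphi_x(\theta)-\alpha\}.$$
The prior $\pi$ is *$\varepsilon$-matching* if $z_\theta(\pi)\le\varepsilon$ for all $\theta$, and *matching* if this holds with $\varepsilon=0$. Exact credibility gives
$$\int z_\theta(\pi)\,\pi(d\theta)=0.\tag{1}$$
This identity underlies the argument of Müller and Norets. It plays the part of Walras's law in an exchange economy.

**Definition 1.** A *rule* is a $[0,1]$-valued function $\varphi(\theta,\mu)$ with $\int\varphi(\theta,\mu)\,\mu(d\theta)=\alpha$ for every distribution $\mu$ on $\Theta$. It defines regions by $\varphi_x=\varphi(\cdot,\mu_x)$. Continuity of a rule means joint continuity, with the metric $W$ on distributions. A rule is *degenerate* if, for some $a\in\Theta$, we have $\varphi(\theta,\delta_a)\le\alpha$ for all $\theta$.

Thus a degenerate rule, even when certain that the parameter is $a$, retains every other value with probability at least $1-\alpha$.

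The *$1-\alpha$ credible ball* is the smallest closed ball centred at the posterior mean with posterior probability at least $1-\alpha$. Its *$\rho$-fattening* is the set of points at distance less than $\rho$ from it.

**Example 1.** The perturbed credible balls of Duanmu et al. (Section 6), with slope greater than one, form a nondegenerate Lipschitz rule. See Section 9.

### 3.3. Computational problems

PPAD is the class of search problems introduced by Papadimitriou (1994). Finding a Nash equilibrium is complete for it (Daskalakis et al., 2009; Chen et al., 2009), and PPAD-hard problems are believed to have no polynomial-time algorithm. Hardness *at inverse-polynomial accuracy* means hardness when $1/\varepsilon$ is polynomial in the input size.

A *circuit* has $n$ nodes, to be given values in $\{0,1,\bot\}$, and gates of two kinds. Each gate involves three distinct nodes, and cycles are allowed.

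- A NOR gate has two inputs and one output. The output must be $1$ if both inputs are $0$, and $0$ if either input is $1$.
- A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.

Each node is an output of exactly one gate and an input of exactly one gate. There are therefore at least $n/2$ gates. By the *inputs of a node* we mean the inputs of the gate that outputs it. A node has at most two inputs and is an input of at most two nodes.

It is PPAD-hard to satisfy all gates of a circuit (Deligkas et al., 2024; see also Deligkas et al., 2026, Theorem 2.1, where $0$ and $1$ are interchanged).

**Hypothesis PCP.** For some constant $f_0>0$, it is PPAD-hard to satisfy all but a fraction $f_0$ of the gates.

This is equivalent to the polynomial-time form of a conjecture of Babichenko et al. (2016), by Deligkas et al. (2026, Theorem 2.2). A proof of the conjecture is given in the preprint OpenAI (2026).

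## 4. First generic result: A dichotomy under continuity

In a tabulated model, every continuous rule has a matching prior (Duanmu et al., Theorem 1). The next theorem determines when one can be found.

**Theorem 1.** *Fix a continuous rule $\varphi$ on $[-1,1]^d$, and consider the problem of finding an $\varepsilon$-matching prior for a given tabulated model.*

1. *If $\varphi$ is degenerate, one point mass is a matching prior in every tabulated model.*
2. *If $\varphi$ is nondegenerate and Hölder continuous, the problem is PPAD-hard at inverse-polynomial accuracy. It is PPAD-complete if, in addition, $\varphi$ can be evaluated to $k$ bits in time polynomial in $k$ and the size of its arguments.*
3. *If $\varphi$ is nondegenerate and Hypothesis PCP holds, the problem is PPAD-hard for some fixed $\varepsilon>0$.*

Part 1 is immediate, since every posterior under $\delta_a$ is $\delta_a$. Parts 2 and 3 apply already to $\Theta=[-1,1]$.

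The reduction uses a simple mechanism. Suppose a posterior is nearly a point mass, with a little mass at a location that the rule tends to reject. That rejection uses up part of the allowance $\alpha$. Exact credibility then forces better coverage at the dominant location. In this way prior mass at one parameter value controls coverage at another.

## 5. Applications

### 5.1. Overview

The standard credible regions are discontinuous, so Theorem 1 does not apply to them directly. We treat three cases. Each of the problems below has a solution (Section 9), so the difficulty lies only in finding it.

### 5.2. Nuisance parameters

With a nuisance parameter, no continuity is needed. The algorithm may even design the regions itself.

**Theorem 2.** *Fix $t_0\in(0,\alpha)$. Given a finite model with positive probabilities and a $\{0,1\}$-valued parameter of interest, consider the problem of finding a prior and randomized regions for that parameter which*

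- *(a) have exact credibility $1-\alpha$;*
- *(b) never contain a value of posterior probability less than $t_0$; and*
- *(c) have coverage at least $1-\alpha-\varepsilon$ at every $\theta$.*

*This problem is PPAD-hard at inverse-polynomial accuracy and, under Hypothesis PCP, for some fixed $\varepsilon>0$. If (a) is weakened to credibility at least $1-\alpha$, it can be solved in polynomial time with $\varepsilon=0$.*

Marginal equal-tailed intervals, credible balls and highest-posterior density regions, randomized at the boundary, all satisfy (b) with $t_0=\alpha/2$.

### 5.3. Highest-posterior density regions

Let $\Theta\subset\mathbb R$ be finite. The highest-posterior density region rejects points in order of increasing posterior probability. The randomized credible ball rejects them in order of decreasing distance from the posterior mean. Both stop when mass $\alpha$ has been rejected, randomizing at the boundary. We allow the algorithm to split ties as it likes.

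**Theorem 3.** *For either family, finding an $\varepsilon$-matching prior for a finite model is PPAD-hard at inverse-polynomial accuracy and, under Hypothesis PCP, for some fixed $\varepsilon>0$.*

### 5.4. Credible balls

The errors in Theorems 1–3 are small, and the proofs rely on exact credibility. The next result has neither limitation.

**Theorem 4.** *Assume Hypothesis PCP, and fix $\kappa\in(0,1-\alpha)$. There are $d$ and $\rho>0$ for which the following problem is PPAD-hard. Given a tabulated model on $[-1,1]^d$, find a prior under which the $\rho$-fattening of the $1-\alpha$ credible ball has coverage at least $\kappa$ at every $\theta$.*

Hardness is inherited by every family whose regions lie inside these fattened balls. In particular, apply the theorem with $\alpha/2$ in place of $\alpha$. It then covers the approximate credible balls in Theorem 2 of Duanmu et al., once their approximation parameter is at most $\min(\rho,\alpha/2)$. For these families, every tabulated model has a prior with coverage at least $1-\alpha$. Yet finding a prior with any prescribed positive coverage is PPAD-hard.

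## 6. Constructions

We first give up exact credibility. Fix a tabulated model and $\rho>0$. Refine the grid until its cells have diameter at most $\rho$, and let $L\ge1$ be the least integer with $2^L\rho\ge2\sqrt d$.

**Definition 2** (Penalized credible balls). Among balls $B$ centred at a grid point, with radius $2^k\rho$ for some $0\le k\le L$, choose one minimizing $\mu_x(B^c)+\alpha k/L$. Report the concentric ball of radius $(2^k+1)\rho$. Ties may be broken at random.

**Theorem 5.** *In time polynomial in the size of the model and $1/\rho$, one can compute a prior and a way of breaking ties such that the penalized credible balls have*

1. *credibility at least $1-\alpha$ at every $x$;*
2. *coverage at least $1-\alpha$ at every $\theta\in[-1,1]^d$; and*
3. *radius at most $8r+3\rho$, where $r$ is the radius of the $1-\alpha/L$ credible ball.*

The prior is least favourable in the sense of Wald (1950), for a loss that combines size and coverage, as in Casella et al. (1993).

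Alternatively, we can keep exact credibility and randomize the prior.

**Proposition 1.** *Take a finite model and any family with exact credibility. Let $T\ge\log|\Theta|/(2\varepsilon^2)$, and define*
$$\pi_j(\theta)\propto\exp\Big\{4\varepsilon\sum_{i<j}z_\theta(\pi_i)\Big\},\qquad j=1,\dots,T.$$
*If the prior is drawn uniformly from $\pi_1,\dots,\pi_T$, independently of the data, the resulting procedure has coverage at least $1-\alpha-\varepsilon$ at every $\theta$.*

This is an application of multiplicative weights (Freund and Schapire, 1999). Aradillas Fernández et al. (2025) use related methods to compute least favourable distributions. The guarantee is an average over the draw, and by Theorem 3 one cannot in general extract a single good prior from the list.

## 7. Discussion

Existence of matching priors is generic, and so is the difficulty of computing them. In particular, unless PPAD is solvable in polynomial time, no version of the fixed-point iteration converges in polynomial time for all tabulated models.

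These are worst-case statements about constructed models with large sample spaces. They do not exclude fast algorithms for the binomial model or other structured families. The dimension in Theorem 4 is a large constant. We do not know whether its conclusion holds on the line, or for highest-posterior density regions. Nor do we know whether the factor $L$ in Theorem 5 can be removed.

## 8. Guide to supplementary material

Section 9 collects conventions and routine facts. Section 10 proves the hardness claims in Theorems 1 and 2. Sections 11 and 12 prove Theorems 3 and 4, and are independent of Section 10. Section 13 proves the algorithmic results.

## 9. Preliminaries

In Sections 10 and 12, "$\theta$ gives $p$ to $x$" means that $p$ is added to an entry $q^0(\theta,x)$, initially zero. The probability left over in each row goes to one extra observation. The final table is
$$q=(1-\xi)q^0+\xi/|X|,$$
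for a small $\xi>0$. Under a prior on the grid, the posterior at $x$ is then proportional to the *weights* $\pi(\theta)q^0(\theta,x)$, together with *stray* weight of total at most $\xi$.

**Lemma 1.** *Suppose grid cells have diameter at most $\rho$. Given a prior $\pi$, define a prior on the grid by $\tilde\pi(\theta')=\int\chi_{\theta'}\,d\pi$. At every $x$, the two posteriors can be coupled so that the coupled points are always within $\rho$.*

*Proof.* Normalize the measure $\chi_{\theta'}(\theta)\,q(\theta',x)\,\pi(d\theta)$ on pairs $(\theta,\theta')$. ∎

**Existence of solutions.** In Theorems 2 and 3, the admissible rejection probabilities form a nonempty convex set, with closed graph as a function of a full-support prior. Apply Kakutani's theorem, letting the prior maximize $\sum_\theta\pi(\theta)z_\theta$ subject to $\pi\ge\varepsilon/|\Theta|$. At a fixed point, (1) gives
$$(1-\varepsilon)\max_\theta z_\theta+\varepsilon\operatorname{avg}_\theta z_\theta=0.$$
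Since $z\ge-\alpha$, we obtain $\max z\le\varepsilon$ whenever $\varepsilon\le1/2$. For Theorem 4, apply this to randomized balls on a fine grid, and pass to the cube as in the proof of Theorem 5.

Rational solutions of polynomial length also exist. For balls and highest-posterior density regions, once the pattern of ties and rejections is fixed, the conditions are linear in the prior and the rejected weights. For Theorem 2, solve with $\alpha$ in place of $t_0$ and round.

**Verification of Example 1.** The relaxed ball with slope $\beta$ and level $1-a$ has acceptance probability $\psi_a(\theta,\mu)$ equal to $r_a(\mu)-\beta\|\theta-M(\mu)\|$, truncated to $[0,1]$. Here $M(\mu)$ is the mean and $r_a(\mu)$ is the least value giving credibility $1-a$.

Let $W(\mu,\nu)=s$. The means differ by at most $s$, and $\int\psi_a(\cdot,\mu)\,d\nu\ge1-a-\beta s$. Hence $r_{a+\beta s}(\nu)\le r_a(\mu)+\beta s$, and so
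$$\psi_{a+\beta s}(\cdot,\nu)\le\psi_a(\cdot,\mu)+2\beta s.$$
Since $\psi_a$ is monotone in $a$, its average $\psi'$ against a bounded density of levels is Lipschitz.

The perturbed ball is $(\psi'-R)^+$, where $R$ restores exact credibility. The function $R\mapsto\int(\psi'-R)^+d\mu$ has slope at most $-(1-\alpha)$ wherever its value is at least $1-\alpha$. So $R$ is Lipschitz too. Finally, at $\mu=\delta_b$ the region omits every point at distance $1/\beta$ or more from $b$, so the rule is nondegenerate.

## 10. Proof of the dichotomy

### 10.1. Overview

We find a cycle of locations, each of which rejects the next. A node of the circuit is represented at each location by two nearby parameter values. Coverage bounds their total prior mass from below, and the way this mass is split encodes the value of the node.

### 10.2. Construction

Put $\zeta=\varphi-\alpha$ and $\Delta=2d$, a bound on the diameter of $\Theta$. Let $\omega(s)$ be the largest change in $\zeta$ when each argument moves by at most $s$.

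By nondegeneracy and compactness, $\min_a\max_b\zeta(b,\delta_a)\ge2\gamma$ for some rational $\gamma>0$. Fix a rational $r\le1$ with $\omega(3r)\le\gamma$. Fix a finite set $S$ of rational *stations* such that every point of $\Theta$ is within $r$ of a station. For $a\in S$, let $a^+$ be a station within $r$ of a maximizer of $\zeta(\cdot,\delta_a)$. Then
$$\zeta(\theta,\mu)\ge\gamma\quad\text{whenever }\|\theta-a^+\|\le r\text{ and }W(\mu,\delta_a)\le3r.\tag{2}$$
As $\zeta(a,\delta_a)=0$, we have $a^+\ne a$. Every orbit of $a\mapsto a^+$ therefore ends in a cycle of length at least two. Mark one station on each cycle.

Take a circuit with $n$ nodes, and a fraction $f\in(0,1)$ to be chosen later. Set
$$w=\frac{\gamma}{40},\quad c_1=\frac{rw}{\Delta},\quad c=\frac{c_1^{|S|}}{|S|},\quad K=\frac1{fc},\quad \Lambda=\frac4\gamma,\quad p=\frac1{4\Lambda^2K},\quad \eta=\frac p{2\Lambda}.$$
Choose $t>0$ so that $t'=3\Delta Kt$ satisfies $t'\le3r$ and $\omega(t')\le\gamma p/(64K)$. Put
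$$g=\frac{w\gamma tp}{64K},\qquad \varepsilon=\frac{g\eta cf}2,\qquad \xi=\frac{\varepsilon wc}{n}.$$
Choose $\rho\le\varepsilon$ with $\omega(\rho)\le\varepsilon$, and a grid whose mesh is a small constant multiple of $\rho/n$.

For each station $a$ and node $v$, the *pair* $U=(a,v)$ consists of two grid points $U^0,U^1$ within $\rho$ of $a^+$. All these points are distinct. Partition the grid into sets $V_a$ lying within $r$ of $a$, placing both points of $(a,v)$ in $V_{a^+}$.

If $a$ lies on a cycle, $U=(a,v)$ has *inputs*. When $a$ is marked, these are the pairs $(a^+,u)$ with $u$ an input of $v$, and $U$ has the type of $v$. Otherwise $U$ is a *copy*, with the single input $(a^+,v)$. We call $U$ a *reader* of its inputs. Each pair has at most two inputs and two readers. Attach to $U$ the following data.

| Type | $\sigma(s)$ | $p_0$ | $p_1$ |
|---|---|---|---|
| NOR output | $s$ | $p$ | $1$ |
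| Copy, or first PURIFY output | $1-s$ | $1$ | $1$ |
| Second PURIFY output | $1-s$ | $p$ | $1$ |

There is an observation $x_U$ for every pair, and there are three more, $x_{U,0},x_{U,1},x_{U,2}$, for every pair on a cycle.

1. Each point of $V_a$ gives $w/n$ to $x_{(a,v)}$, for every $v$.
2. Both points of $U$ give $1-8w$ to $x_U$.
3. If $U$ is on a cycle, $U^s$ gives $2w$ to $x_{U,s}$, and $w$ to each of the other two $x_{U,j}$.
4. For each input $I$ of $U$ and $s\in\{0,1\}$, the point $I^{\sigma(s)}$ gives $wtp_s$ to $x_{U,s}$ and $wt(1-p_s)$ to $x_{U,2}$.

No row exceeds $1$. The rows of $U^0$ and $U^1$ differ only at the observations $x_{U,j}$ and at the corresponding observations of the readers of $U$.

### 10.3. Analysis

Take an $\varepsilon$-matching prior. By Lemma 1 we may replace it by a prior $\pi$ on the grid with $z_\theta\le2\varepsilon$ at every grid point. Write $m_U=\pi(U^0)+\pi(U^1)$.

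**Step 1: some cycle has substantial mass.** Suppose that $\pi(V_a)\ge c$, and that $m_U<c_1\pi(V_a)/n$ for some $U=(a,v)$. At $x_U$, the weight on $V_a$ is at least $w\pi(V_a)/n$. The weight elsewhere is at most $m_U+\xi\le2c_1\pi(V_a)/n$. Hence $W(\mu_{x_U},\delta_a)\le3r$, and (2) gives
$$z_{U^0}\ge(1-9w)\gamma-9w>2\varepsilon,$$
a contradiction.

So $\pi(V_a)\ge c$ implies $m_{(a,v)}\ge c_1\pi(V_a)/n$ for all $v$, and hence $\pi(V_{a^+})\ge c_1\pi(V_a)$. Start from a station with $\pi(V_a)\ge1/|S|$ and follow its orbit. We reach a cycle on which every pair has $m_U\ge c/n$. From now on we consider only pairs on this cycle.

Call $U$ *heavy* if $m_U>Kc/n=1/(fn)$. There are at most $fn$ heavy pairs. Call $U$ *calm* if neither it nor any of its inputs is heavy, and *regular* if it and all its readers are calm. A heavy pair makes at most six pairs irregular.

**Step 2: coverage responds to the inputs.** Let $U=(a,v)$ be calm, and put $b=a^+$. Define its *costs* by
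$$C_s=p_s\sum_{I\text{ input of }U}\pi(I^{\sigma(s)}),\qquad s\in\{0,1\}.$$
At each $x_{U,j}$, the points of $U$ have weight between $wm_U$ and $2wm_U$, and the inputs have weight at most $2wtKm_U$. Thus
$$W(\mu_{x_{U,j}},\delta_b)\le\rho+\Delta(2tK+\varepsilon)\le t'.\tag{3}$$

The inputs lie within $\rho$ of $b^+$. By (2) and (3), $\zeta$ takes values in $[\gamma,1]$ on them. Their weight at $x_{U,s}$ is $wtC_s$. The identity $\int\zeta(\cdot,\mu)\,d\mu=0$ now gives
$$\frac{\gamma tC_s}{2m_U}-2\varepsilon\;\le\;-\zeta(b,\mu_{x_{U,s}})\;\le\;\frac{tC_s}{m_U}+2\varepsilon.\tag{4}$$
One error $\varepsilon$ comes from replacing the points of $U$ by $b$, and the other from the stray weight.

Say that $U$ is *pushed to $s$* if $C_{1-s}\ge\Lambda C_s$. The larger cost is always at least $pm_U/(2K)$. So if $U$ is pushed to $s$, then (4) yields
$$\zeta(b,\mu_{x_{U,s}})-\zeta(b,\mu_{x_{U,1-s}})\ge\frac{\gamma tp}{8K}-4\varepsilon.$$

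Suppose also that $U$ is regular. By (3), the three posteriors of each reader lie within $t'$ of $\delta_a$. Each point of $U$ gives these three observations total probability $wt$. Hence a reader contributes at most $2wt\,\omega(t')$, in absolute value, to the difference between the two deficits. Replacing both points of $U$ by $b$ costs at most $2\varepsilon$. Therefore
$$z_{U^s}-z_{U^{1-s}}\ge(1-\xi)\,w\Big\{\frac{\gamma tp}{8K}-4\varepsilon-4t\,\omega(t')\Big\}-2\varepsilon\ge g.$$
In particular, $2\varepsilon-z_{U^{1-s}}\ge g$.

**Step 3: most pairs obey.** Give $U$ the value $s$ if $\pi(U^{1-s})\le\eta m_U$, and the value $\bot$ if this holds for neither $s$. By (1),
$$\sum_\theta\pi(\theta)(2\varepsilon-z_\theta)=2\varepsilon,$$
and all terms are nonnegative. A regular pair that is pushed to $s$ but lacks the value $s$ contributes at least $g\eta c/n$. There are thus at most $fn$ such pairs. Call these pairs, and the irregular ones, *faulty*. At most $7fn$ pairs are faulty.

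**Step 4: the pushes implement the gates.** Let $U$ be calm, and let $m$ be the total mass of its inputs.

- Suppose $U$ has type NOR. If both inputs have value $0$, then $C_1\le\eta m$ and $C_0\ge pm/2$, so $U$ is pushed to $1$. If one has value $1$, then $C_1\ge c/(2n)$ and $C_0\le2pKc/n$, so $U$ is pushed to $0$.
- Suppose $U$ has another type and its input has value $s$. Then $C_s\le\eta m$ and $C_{1-s}\ge pm/2$, so $U$ is pushed to $s$.
- For a PURIFY gate with input $I$, put $o=\pi(I^1)/\pi(I^0)$. The first output is pushed unless $o\in(1/\Lambda,\Lambda)$, and the second unless $po\in(1/\Lambda,\Lambda)$. Since $p\le\Lambda^{-2}$, at least one is pushed.

Let $a_0$ be the marked station, and assign to node $v$ the value of $(a_0^+,v)$. If no pair $(a,v)$ is faulty, a value $0$ or $1$ at $(a_0,v)$ is copied around the cycle to $(a_0^+,v)$. Each faulty pair therefore spoils at most one gate. So at most $7fn$ gates fail, a fraction at most $14f$. The decoder finds this assignment by trying every cycle.

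**Conclusion.** With $f=f_0/14$, the numbers $\varepsilon$ and $\rho$ are constants and the table has polynomial size. This proves Part 3. With $f=1/(8n)$, no gate fails. If $\varphi$ is Hölder, then $t$, $\varepsilon$ and $\rho$ can be taken inverse-polynomial in $n$. This proves the hardness in Part 2.

For membership in PPAD, refine the grid, to polynomial size, until $z_\theta$ varies by at most $\varepsilon/2$ on each cell. Let $\Phi(\pi)$ be the Euclidean projection of $\pi+z(\pi)$ onto the simplex over $G$. Since the table is positive, $\Phi$ is polynomially continuous. It can also be evaluated in polynomial time. Finding $\pi$ with $\|\Phi(\pi)-\pi\|\le s$ is therefore in PPAD (Papadimitriou, 1994; Etessami and Yannakakis, 2010). For such $\pi$, the projection inequality and (1) give
$$z_\theta\le\langle z,\Phi(\pi)\rangle+\sqrt2\,s\le(\sqrt{|G|}+\sqrt2)\,s\qquad(\theta\in G).$$
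Choose $s$ to make the right side at most $\varepsilon/2$. ∎

### 10.4. Hardness in Theorem 2

Take $S=\{0,1\}$, $a^+=1-a$, $\Delta=1$, $\gamma=1-\alpha$, and a positive rational $r\le t_0/4$. Let $\Theta$ consist of the $4n$ points of the pairs. The parameter of interest equals $a^+$ on both points of $(a,v)$, and $V_a$ is the set on which it equals $a$.

Repeat the proof with marginal posteriors. Condition (b) gives (2), with $\zeta$ exactly equal to $1-\alpha$. The modulus $\omega$ was otherwise used for three purposes: passing to the grid, comparing the two points of a pair, and controlling $\zeta$ at the observations of a reader. The first is now unnecessary. The second causes no error, because the two points share their parameter of interest. The third causes no error by (b). So the proof applies with $\omega=0$. It treats each observation separately, so the regions may depend on $x$ in any way. ∎

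## 11. Proof of Theorem 3

Let $\Theta=\{0,1,\dots,n\}$, where $1,\dots,n$ are the nodes. Every observation will have positive probability under at most two parameter values. On a two-point posterior, both families reject the lighter point first.

Put $\bar\alpha=1-\alpha$ and $R=\bar\alpha/\alpha>1$. Suppose the two points have weights $A$ and $B$. The *excess* of the first, meaning its rejected weight minus $\alpha A$, is
$$H(A,B)=\min(\bar\alpha A,\alpha B)\quad(A<B),\qquad H(A,B)=-H(B,A)\quad(A>B).$$
When $A=B$, it is some number in $[-\alpha A,\alpha A]$. The two excesses sum to zero, and $|H|\le\min(A,B)$.

We specify observations by coefficients. A coefficient $\lambda$ means probability $k\lambda$ under a node, and $k\lambda/n$ under $0$, for a small constant $k$. The remaining probability of each parameter value goes to an observation of its own, where its excess is zero.

Put $y_v=n\pi(v)/\pi(0)$ and $y_0=1$. In units of $k\pi(0)/n$, a coefficient $\lambda$ for $v$ gives weight $\lambda y_v$. Let $E_v$ be the total excess of $v$. If $\pi$ is $\varepsilon$-matching and $\varepsilon'=\varepsilon/k$, then
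$$E_v\le\varepsilon'y_v\ \ (v\ge1),\qquad E_0\le\varepsilon'n,\qquad \sum_{v=0}^nE_v=0.\tag{5}$$

**Barriers.** Fix rationals $1<Y<Y'<b$ with $bY'<R$. For each node $v$, add two observations whose coefficients for $(v,0)$ are $(\bar\alpha,\bar\alpha)$ and $(\alpha,\alpha RY)$. They contribute $F(y_v)=\bar\alpha H(y_v,1)+\alpha H(y_v,RY)$ to $E_v$. Direct substitution gives

- $F(y)\ge2\alpha\bar\alpha y$ for $y<1$, and $F(1)\ge0$;
- $F(y)=0$ for $1<y\le Y$;
- $F(y)\le-\alpha\bar\alpha\{\min(y,R)-Y\}$ for $y>Y$.

**Transfers.** Suppose $y_u,y_v\in[1,Y']$. An observation with coefficients $(\lambda,\lambda b)$ for $(v,u)$ gives $v$ the excess $\alpha\lambda by_u$. One with coefficients $(\lambda,\lambda/(RY'))$ gives it $-\bar\alpha\lambda y_u/(RY')$. So for any rational $a$, one observation transfers excess $ay_u$ from $u$ to $v$.

Put $x_u=(y_u-1)/(Y-1)$. For a NOR output $v$ with inputs $u,u'$, let $\ell_v=1/2-x_u-x_{u'}$. For the two outputs of a PURIFY gate with input $u$, let $\ell_v=x_u-1/3$ and $\ell_v=x_u-2/3$. Write $\ell_v=a_{v0}+\sum_ua_{vu}y_u$.

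Fix a small constant $w>0$. For each $v$, transfer $wa_{v0}$ from $0$ to $v$. For each input $u$ of $v$, transfer $wa_{vu}y_u$ from $u$ to $v$, and $-wa_{vu}y_u$ from $u$ to $0$. The last two transfers cancel at $u$. Hence
$$E_v=F(y_v)+w\ell_v\tag{6}$$
whenever $v$, its inputs, and the nodes of which it is an input all have $y\in[1,Y']$.

**Analysis.** For any prior, transfers contribute $O(wy_v)$ to $E_v$. If $w$ and $\varepsilon'$ are small, (5) and the first bound on $F$ force $y_v\ge1$ for every $v$.

Let $\mathcal O=\{v:y_v>Y'\}$. In the sum $\sum_{v\in\mathcal O}E_v$, transfers within $\mathcal O$ cancel. Every other transfer is $O(w)$, because its other endpoint has $y\le Y'$. For small $w$, the sum is therefore at most $-c|\mathcal O|$, with $c>0$ constant. Now (5) gives
$$c|\mathcal O|+\sum_{v\ge1,\ v\notin\mathcal O}\max(-E_v,0)\le(1+Y')\,\varepsilon'n.$$
Consequently, for small $\varepsilon$, all but $O(\varepsilon n)$ nodes satisfy both (6) and $|E_v|<w/6$.

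Give $v$ the value $0$ if $x_v=0$, the value $1$ if $x_v\ge1$, and $\bot$ otherwise. At a node satisfying both conditions, $\ell_v\ge1/6$ forces $F(y_v)<0$ and so the value $1$. Likewise, $\ell_v\le-1/6$ forces $F(y_v)>0$ and so the value $0$.

These implications enforce NOR. They also enforce PURIFY, since at least one of $|x_u-1/3|$ and $|x_u-2/3|$ is at least $1/6$. Thus only $O(\varepsilon n)$ gates fail. Take $\varepsilon$ to be a small constant, or a small constant times $1/n$. ∎

## 12. Proof of Theorem 4

### 12.1. Overview

We nest $D$ copies of the circuit. At each level, a prior that does not encode a solution must leave some branch with less than its share of mass. Following such branches leads to a parameter value whose posterior mass, at its most likely observation, is below $\alpha$. The geometry makes this value the farthest from the posterior mean among the points that carry most of the mass. It is therefore not covered.

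Decreasing $\alpha$ enlarges the balls, so we may assume $\alpha\le1/100$. We may also assume that $\kappa$ is rational.

### 12.2. One level

Fix an integer $B\ge120/f_0$, and put $\beta=1/B$. Let $I$ be the set of *copies* $i=(v,k)$, with $v$ a node and $1\le k\le B$. Put $N=|I|=nB$.

Let $t_v$ be $1/2$ for a NOR output, and $1/3$ and $2/3$ for the two outputs of a PURIFY gate. Put $t_i=t_v+k/(20B)$. Staggering thresholds in this way is a variant of the averaging device of Daskalakis et al. (2009). Let $\epsilon_i=1$ for copies of NOR outputs, and $\epsilon_i=-1$ otherwise.

Given $y:I\times\{0,1\}\to[0,\infty)$, define
$$\bar y_v=\operatorname{avg}_k y((v,k),1),\qquad S_v=\sum_{u\text{ input of }v}\bar y_u,\qquad \ell_i=S_v/t_i-1.$$
Choose $s(i)\in\{0,1\}$ so that $\epsilon_i\{2s(i)-1\}\ell_i\le0$. Call $i$ *light* if $|\ell_i|\ge\beta/40$ and $y(i,s(i))\le1-\beta$. To *round* $\bar y$, assign $0$ to values at most $1/10$, assign $1$ to values at least $9/10$, and assign $\bot$ to the rest.

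**Lemma 2.** *Suppose $\operatorname{avg}_i\{y(i,0)+y(i,1)\}\le1$. Then either more than $\beta N$ copies are light, or rounding $\bar y$ satisfies all but a fraction $f_0$ of the gates.*

*Proof.* Suppose at most $\beta N$ copies are light. Each node has at most one copy with $|\ell_i|<\beta/40$. Hence $\operatorname{avg}_i\{1-y(i,s(i))\}^+\le3\beta$.

Let $y^*(i,s)$ be the indicator of $s=s(i)$. The total mass of $y$ is at most that of $y^*$, so $\operatorname{avg}_i\sum_s|y(i,s)-y^*(i,s)|\le6\beta$. By Markov's inequality, $|\bar y_v-\bar y^*_v|\le1/10$ for all but $60\beta n$ nodes.

For such a node, if $S_v\notin[t_v,t_v+1/20]$, all its copies have the same $s(i)$, and the node is rounded to that value. For a NOR output this value is $1$ when $S_v\le1/5$, and $0$ when $S_v\ge9/10$. For a PURIFY output it is $0$ when $S_v\le1/10$, and $1$ when $S_v\ge9/10$. The two exceptional intervals of a PURIFY gate are disjoint. So at most $60\beta n$ gates fail, a fraction at most $120\beta\le f_0$. ∎

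### 12.3. Construction

Put $w=\kappa/100$, $c_1=\alpha w/2$, $c=c_1^2/8$ and $K=3B$. Choose $D$ with
$$(1-\beta)^D\le\alpha wc^2/2.$$
Index the coordinates by pairs $(\sigma,\gamma)$, where $\sigma$ is a binary string of length less than $D$ and $\gamma\in\{1,\dots,5\}$. Thus $d=5(2^D-1)$. Let $e_{\sigma,\gamma}$ be the basis vectors, and put $e^\perp_{\sigma,\gamma}=\sum_{\gamma'\ne\gamma}e_{\sigma,\gamma'}$.

Colour the nodes with five colours so that each differs from its inputs. This is possible because the underlying graph has degree at most four. Write $\gamma(i)$ for the colour of a copy.

For a small rational $\tau>0$, set
$$\eta_j=\tau^{D+1-j},\quad L_1=\tau,\quad \lambda_j=\tau^{D+1}L_j,\quad L_{j+1}=\tau\lambda_j^2,\quad \rho=L_{D+1},\quad \xi=\rho/N^D.$$
Constants in $O(\cdot)$ depend only on $\alpha$, $\kappa$ and $f_0$. We take $\tau$ small in terms of these, so it does not depend on the circuit.

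The model has two kinds of special grid points, all distinct. For each $\mathbf i\in I^D$ and $\mathbf s\in\{0,1\}^D$, there is a *state point* $\theta(\mathbf i,\mathbf s)$ within $\rho$ of
$$\sum_{j=1}^D\Big\{L_j\,e_{\mathbf s_{<j},\gamma(i_j)}+\lambda_j\,\epsilon_{i_j}(2s_j-1)\,e^\perp_{\mathbf s_{<j},\gamma(i_j)}\Big\}.\tag{7}$$

Next define seven *sites*. They are the *far site* $e_{\emptyset,1}$, five *anchors* $a_\gamma=L_1e_{\emptyset,\gamma}$, and the *offset*
$$o=-\sum_{\sigma,\gamma}b_{|\sigma|+1}\,e_{\sigma,\gamma},\qquad b_j=\frac{\eta_jL_j(1-\beta)^{j-1}}{4c\tau}.$$
The last six lie within $O(\tau)$ of the origin.

Partition the grid into $J$ sets of diameter at most $1/100$, where $J$ depends only on $d$. For each such set $V$ and each site $a$ at distance at least $1/4$ from it, there is a *sentinel* $\theta_{V,a}$ within $\rho$ of $a$. A grid of polynomial size, with cells of diameter at most $\rho$, accommodates all these points.

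The observations are the $x_{V,a}$, one for each sentinel, and the $x_{\mathbf i}$, for $\mathbf i\in I^D$.

1. The sentinel $\theta_{V,a}$ gives $1-\kappa/2$ to $x_{V,a}$, and each point of $V$ gives it $w$.
2. Each state point $\theta(\mathbf i,\mathbf s)$ gives $1-\kappa/2$ to $x_{\mathbf i}$.
3. Each sentinel at $a_\gamma$ gives $w/N^D$ to every $x_{\mathbf i}$ with $\gamma(i_1)=\gamma$. Each sentinel at $o$ gives $\tau/N^D$ to every $x_{\mathbf i}$.
4. Call $\theta(\mathbf i',\mathbf s')$ a *level-$j$ signal* for $\mathbf i$ if $\mathbf i'_{<j}=\mathbf i_{<j}$, the node of $i'_j$ is an input of the node of $i_j$, and $s'_j=1$. Such a point gives $\eta_j/(t_{i_j}BN^{D-j})$ to $x_{\mathbf i}$.

A point gives at most $6\sum_j\eta_j=O(\tau)$ under item 4. So no row exceeds $1$.

### 12.4. Analysis

Take a prior that solves the problem, and replace it by the grid prior $\pi$ of Lemma 1. This moves each posterior mean by at most $\rho$ and each radius by at most $2\rho$. Let $M_x$ and $r_x$ be the new mean and radius. Coverage at least $\kappa$ implies, for grid points $\theta$, that
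$$q(\theta,x)>1-\kappa\quad\Longrightarrow\quad\|\theta-M_x\|\le r_x+4\rho.\tag{8}$$

**Step 1: the anchors and the offset have mass.** Suppose $\pi(V)\ge c/J$ and $\pi(\theta_{V,a})<c_1\pi(V)$. At $x=x_{V,a}$, the sentinel accounts for posterior mass at most $\alpha/2$ and the stray weight for $O(\rho)$. The rest lies in $V$.

Fix $\theta\in V$ and put $h=\|\theta_{V,a}-\theta\|\ge1/5$. Then
$$\|M_x-\theta\|\le\frac1{50}+\frac h{200},\qquad r_x\le\|M_x-\theta\|+\frac1{100}.$$
Hence $\|\theta_{V,a}-M_x\|-r_x\ge0.99h-0.05>4\rho$, contradicting (8).

Let $A_a$ be the total mass of the sentinels at $a$. The sets with $\pi(V)<c/J$ have total mass at most $c$. We have thus shown that
$$A_a\ge c_1\Big\{\sum_{V:\ \operatorname{dist}(V,a)\ge1/4}\pi(V)-c\Big\}.$$
Let $F$ be the union of the sets at distance less than $1/4$ from the far site. Either $\pi(F)\ge1/2$, or the sentinels at the far site, which lie in $F$, have mass at least $c_1/4$. In both cases $\pi(F)\ge c_1/4$.

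Every set in $F$ is at distance at least $1/4$ from the other six sites. Each of those sites therefore has $A_a\ge c_1(c_1/4-c)\ge c$. It matters here that $c$ does not depend on $D$.

**Step 2: descending through the levels.** Put
$$R_j=(1-\beta)^{j-1}A_o/c.$$
Then $R_1\ge1$ and $R_j\le(1-\beta)^{j-1}/c$. For prefixes of length $j$, let $Y(\mathbf i_{\le j},\mathbf s_{\le j})$ be $N^j$ times the prior mass of the state points extending both prefixes. Let $T(\mathbf i_{\le j})$ be its sum over $\mathbf s_{\le j}$.

We choose $i_j$ and $s_j$ successively, maintaining
$$Y(\mathbf i_{\le j},\mathbf s_{\le j})\le R_{j+1},\qquad T(\mathbf i_{\le j})\le K^j.$$
Both hold for $j=0$. At level $j$, apply Lemma 2 to
$$y(i,s)=Y(\mathbf i_{<j}\,i,\ \mathbf s_{<j}\,s)/R_j.$$
If rounding succeeds, output that assignment and stop.

Otherwise more than $\beta N$ copies are light. For $i=(v,k)$, consider
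$$T(\mathbf i_{<j}\,i)+\sum_{u\text{ input of }v}\operatorname{avg}_{k'}T\big(\mathbf i_{<j}\,(u,k')\big).\tag{9}$$
Its average over $i$ is at most $3K^{j-1}$, so it exceeds $K^j$ for at most $\beta N$ copies. Choose a light $i_j$ for which (9) is at most $K^j$, and put $s_j=s(i_j)$. Both inequalities persist. Write $\ell_j$ for the value of $\ell_{i_j}$ at this level.

This procedure takes polynomial time. It remains to show that it must stop. Suppose instead that it completes all $D$ levels, and put $\theta^*=\theta(\mathbf i,\mathbf s)$, $x=x_{\mathbf i}$ and $M=M_x$.

**Step 3: locating the posterior mean.** Multiply all weights at $x$ by $N^D$. They are then as follows.

- The points $\theta(\mathbf i,\cdot)$ have total weight at most $K^D$. Of this, $\theta^*$ has at most $R_{D+1}\le\alpha wc/2$.
- The sentinels at the anchor $a=a_{\gamma(i_1)}$ have weight between $wc$ and $w$.
- The sentinels at $o$ have weight $\tau A_o$.
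- The level-$j$ signals have weight at most $3\eta_jK^j$, by (9). Those with $\mathbf s'_{<j}=\mathbf s_{<j}$ have weight exactly $\eta_jR_j(\ell_j+1)$.
- The stray weight is at most $\rho$.

The total weight $m$ therefore lies between $wc$ and $O(1)$.

Put $e_j^\perp=e^\perp_{\mathbf s_{<j},\gamma(i_j)}$. By (7), a state point $\theta(\mathbf i',\mathbf s')$ has inner product with $e_j^\perp$ equal to $L_j+O(\lambda_j)$ if $\mathbf s'_{<j}=\mathbf s_{<j}$ and $\gamma(i'_j)\ne\gamma(i_j)$. In all other cases the inner product is $O(\lambda_j)$. The contributions to $m\langle e_j^\perp,M\rangle$ are thus:

- $\eta_jL_jR_j(\ell_j+1)+O(\lambda_j)$ from the level-$j$ signals;
- $-4b_j\tau A_o+O(\rho)=-\eta_jL_jR_j+O(\rho)$ from the offset;
- $O(\tau\eta_jL_j)$ from signals of lower level;
- $O(\lambda_j)$ from signals of higher level and from the points $\theta(\mathbf i,\cdot)$, since these have $i'_j=i_j$;
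- $O(\rho)$ from the anchor, which is orthogonal to $e_j^\perp$, and from the stray weight.

As $\lambda_j\le\tau\eta_jL_j$, we conclude that
$$m\langle e_j^\perp,M\rangle=\eta_jL_j\{R_j\ell_j+O(\tau)\}.$$
Moreover $R_j|\ell_j|\ge(1-\beta)^D\beta/40$. For small $\tau$, the inner product $\langle e_j^\perp,M\rangle$ therefore has the sign of $\ell_j$ and absolute value at least $\lambda_j$. By the choice of $s_j$, its sign is opposite to that of the coefficient of $e_j^\perp$ in the vector (7) for $\theta^*$.

**Step 4: $\theta^*$ is not covered.** The vectors (7) all have the same norm. If $\mathbf s'$ first differs from $\mathbf s$ at position $j$, then
$$\|\theta^*-M\|^2-\|\theta(\mathbf i,\mathbf s')-M\|^2=4\lambda_j|\langle e_j^\perp,M\rangle|+O(L_{j+1})\ge\lambda_j^2.$$
Similarly, for a sentinel $\theta$ at the anchor $a$, the identity $\langle e_1^\perp,a\rangle=0$ gives
$$\|\theta^*-M\|^2-\|\theta-M\|^2=4\lambda_1^2+2\lambda_1|\langle e_1^\perp,M\rangle|+O(L_2)\ge\lambda_1^2.$$
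All these points are therefore closer to $M$ than $\theta^*$ is, by at least $\lambda_D^2/(4\sqrt d)>4\rho$.

Everything else, including $\theta^*$, has weight at most $\alpha wc/2+O(\tau)\le\alpha m$. So the closer points carry posterior mass at least $1-\alpha$, and
$$r_x<\|\theta^*-M\|-4\rho.$$
But $q(\theta^*,x)\ge(1-\xi)(1-\kappa/2)>1-\kappa$, contradicting (8). The procedure must stop, and its output satisfies all but a fraction $f_0$ of the gates. ∎

## 13. Proofs of the algorithmic results

*Proof of Theorem 5.* Consider the decision problem with parameter set $G$, whose actions are the balls $B$ of Definition 2 and whose loss is $\mathbf 1\{\theta\notin B\}+\alpha k/L$. A ball with $k=L$ contains $\Theta$ and has loss $\alpha$. The minimax risk is therefore at most $\alpha$.

A linear program of polynomial size, together with its dual, yields a minimax procedure and a least favourable prior. The procedure is Bayes for that prior. Since every $x$ has positive probability, it uses only balls that minimize $\mu_x(B^c)+\alpha k/L$. Comparison with $k=L$ gives $\mu_x(B^c)\le\alpha$, which is Part 1.

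The risk bound gives coverage at least $1-\alpha$ at every grid point. For general $\theta$, the distribution $q(\theta,\cdot)$ is a mixture of those at the corners of its cell. The reported ball contains $\theta$ whenever $B$ contains one of these corners. This proves Part 2.

Let $k_0\ge0$ be least with $2^{k_0}\rho\ge2r$. The $1-\alpha/L$ credible ball contains a grid point, and so lies in a ball of radius $2^{k_0}\rho$ centred at that point. If $k_0\le L$, this action has posterior loss at most $\alpha(k_0+1)/L$. In every case, then, $k\le k_0+1$. Hence $2^k\rho\le2\max(\rho,4r)$, which gives Part 3. ∎

*Proof of the last claim in Theorem 2.* Use the actions $\{0\}$, $\{1\}$ and $\{0,1\}$. A singleton has loss $1$ if it is wrong and $0$ otherwise, and the full set has loss $\alpha$. As above, linear programming gives a Bayes procedure with risk at most $\alpha$. Its coverage and credibility are both at least $1-\alpha$. Being Bayes, it omits every value of posterior probability less than $\alpha$. ∎

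*Proof of Proposition 1.* Let $Z_j=\sum_\theta\exp\{4\varepsilon\sum_{i<j}z_\theta(\pi_i)\}$. The deficits lie in an interval of length one, and by (1) they have mean zero under $\pi_j$. Hoeffding's lemma gives $Z_{j+1}\le e^{2\varepsilon^2}Z_j$. Hence, for every $\theta$,
$$4\varepsilon\sum_{j=1}^Tz_\theta(\pi_j)\le\log|\Theta|+2\varepsilon^2T\le4\varepsilon^2T.$$
Dividing by $4\varepsilon T$ gives the claim. ∎
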